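\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,tabularx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dur}{dur}
\newcommand{\Vi}{V^{\circ}}

\title{Menger's Theorem for Short Paths:\\ Beyond the Lov\'asz--Neumann-Lara--Plummer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how badly Menger's theorem can fail if only $(s,z)$-paths of length at most~$L$ count.
Let $\nu$ be the maximum number of internally disjoint such paths, and let $\kappa$ be the minimum number of vertices destroying all of them.
In 1978, Lov\'asz, Neumann-Lara, and Plummer proved $\kappa\le\lfloor L/2\rfloor\cdot\nu$ and raised the problem of finding the best factor.
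We show that their factor is not asymptotically optimal: every directed or undirected graph satisfies $\kappa\le\frac{5L+2}{11}\cdot\nu$.
For the case that every two short paths intersect, we settle the problem for all~$L$: the largest possible value of $\kappa$ is exactly $\lfloor (L+1)/3\rfloor$.
Both results carry over to edge-disjoint paths.

\medskip
\noindent\emph{Keywords:} Length-Bounded Cuts, Disjoint Paths, Packing and Covering, Minimum-Cost Flows, Arrival Times
\end{abstract}

\section{Introduction}\label{sec:intro}

In many networks, a connection is of use only if it is short.
For example, a message may expire after a given number of hops, and a traveler will accept only a few transfers.
Such a network is robust if many vertices have to fail before all short connections are lost.
Formally, let $G=(V,E)$ be a graph with two distinct non-adjacent vertices $s$ and~$z$, and let $L\ge2$ be an integer.
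An $(s,z)$-path is \emph{short} if it has at most $L$ edges.
A set $S\subseteq V\setminus\{s,z\}$ is an \emph{$L$-separator} if $G-S$ has no short $(s,z)$-path.

\begin{center}
\begin{minipage}{0.95\textwidth}
\textsc{Length-Bounded $(s,z)$-Separation}\\[2pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A graph $G$, non-adjacent vertices $s$ and $z$, and integers $L$ and $k$.\\
\textbf{Question:} & Is there an $L$-separator with at most $k$ vertices?
\end{tabularx}
\end{minipage}
\end{center}

We write $\kappa$ for the minimum size of an $L$-separator and $\nu$ for the maximum number of internally disjoint short $(s,z)$-paths.
Clearly $\nu\le\kappa$, and without a length bound Menger's theorem gives equality.
Lov\'asz, Neumann-Lara, and Plummer~\cite{LNP} showed that equality persists for $L\le4$ but not for larger~$L$, and they asked for the value of
\[
\rho(L):=\sup\,\kappa/\nu ,
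\]
where the supremum ranges over all instances with length bound $L$ and $\nu\ge1$.
They proved $\rho(L)\le\lfloor L/2\rfloor$.
To our knowledge, the constant $1/2$ has not been improved since, not even for $\nu=1$.
The best lower bound, $\rho(L)\ge\lfloor(L+1)/3\rfloor$, comes from instances with $\nu=1$.

\paragraph{Our contributions.}
All our upper bounds hold for directed and for undirected graphs (see Table~\ref{tab:results} for an overview).
\begin{itemize}
\item If $\nu=1$, then $\kappa\le\lfloor(L+1)/3\rfloor$ (Theorem~\ref{thm:one}).
This is tight for every~$L$.
Hence, no construction with pairwise intersecting short paths can improve the known lower bound.
\item Every instance satisfies $\kappa\le\frac{5L+2}{11}\cdot\nu$ (Theorem~\ref{thm:general}).
Thus, the bound of Lov\'asz et al.\ is not asymptotically tight.
The paths and the separator can be found in polynomial time.
\item The analogous statements hold for edge-disjoint paths and edge cuts (Corollary~\ref{cor:edge}).
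\end{itemize}
We do not determine $\rho(L)$ itself: its leading constant is now known to lie between $1/3$ and $5/11$.

\begin{table}[t]
\centering
\caption{Bounds on the worst-case ratio $\kappa/\nu$.}\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
 & lower bound & upper bound of \cite{LNP} & new upper bound\\
\midrule
$\nu=1$ & $\lfloor (L+1)/3\rfloor$ & $\lfloor L/2\rfloor$ & $\lfloor (L+1)/3\rfloor$ (Thm.~\ref{thm:one})\\
arbitrary $\nu$ & $\lfloor (L+1)/3\rfloor$ & $\lfloor L/2\rfloor$ & $(5L+2)/11$ (Thm.~\ref{thm:general})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Ad\'amek and Koubek~\cite{AK} observed that max-flow min-cut duality fails for flows along short paths.
Lov\'asz et al.~\cite{LNP} gave a lower bound of order $\sqrt L$ on $\rho(L)$ and conjectured it to be the truth.
Boyles and Exoo~\cite{BE} refuted this with a linear lower bound, and the bound $\lfloor(L+1)/3\rfloor$ is attributed to Chung~\cite{Chung}.
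Exoo~\cite{Exoo} and Niepel and \v{S}afa\v{r}\'ikov\'a~\cite{NS} transferred results of Lov\'asz et al.\ to edge-disjoint paths.
Pyber and Tuza~\cite{PT} studied a different relaxation, in which the disjoint paths may be longer than~$L$.

For $L\ge5$, computing $\nu$ is NP-hard~\cite{IPS,Bley}, and so is computing $\kappa$~\cite{Baier}.
Lee~\cite{Lee} showed that $\kappa$ is Unique-Games-hard to approximate within $\Omega(L)$.
Chlamt\'a\v{c} and Kolman~\cite{CK} gave a $(\frac{11}{25}L+O(1))$-approximation for $\kappa$ by rounding the natural linear program.
Their guarantee compares $\kappa$ with a maximum \emph{fractional} packing of short paths.
Since fractional packings can be much larger than integral ones, it does not yield a bound below $L/2$ on $\rho(L)$.

We use two known tools.
The first is the duality theorem for minimum-cost flows~\cite{FF}.
The second is the idea of repeatedly applying Menger's theorem to the subgraph of shortest paths, which goes back to Lov\'asz et al.~\cite{LNP}.

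\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and derives two lemmata from flow duality.
Section~\ref{sec:one} settles the case $\nu=1$, and Section~\ref{sec:general} proves the general bound.
These two sections can be read independently.
Section~\ref{sec:edge} treats edge-disjoint paths, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and paths.}
We prove the upper bounds for directed graphs $G=(V,A)$ without loops and parallel arcs.
An undirected graph is handled by replacing each edge with two opposite arcs, which changes neither $\kappa$ nor~$\nu$.
There is no arc $(s,z)$.
We assume that no arc enters $s$ or leaves $z$ and, whenever arrival times are used, that every vertex is reachable from~$s$.

The vertices in $\Vi:=V\setminus\{s,z\}$ are called \emph{inner}.
For an $(s,z)$-path $Q$, let $|Q|$ be its number of inner vertices.
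Thus, $Q$ is short if and only if $|Q|\le L-1$.
By \emph{disjoint} paths we mean internally vertex-disjoint paths.
If $f$ is a function on inner vertices or arcs, then $f(Q)$ denotes the sum of its values along~$Q$, and $f(X):=\sum_{v\in X}f(v)$ for $X\subseteq\Vi$.

\paragraph{Delays and arrival times.}
We think of passing an inner vertex as taking one time step, and we slow paths down by adding delays.

\begin{definition}
A \emph{delay} is a function $\pi\colon\Vi\cup A\to\mathbb Q_{\ge0}$.
The \emph{duration} of an $(s,z)$-path~$Q$ is $\dur_\pi(Q):=|Q|+\pi(Q)$.
The \emph{traversal time} of an arc $(u,v)$ is
\[
\ell_\pi(u,v):=\begin{cases}\pi(u,v)&\text{if }u=s,\\ 1+\pi(u)+\pi(u,v)&\text{otherwise.}\end{cases}
\]
The \emph{arrival time} $a_\pi(v)$ is the distance from $s$ to $v$ with respect to $\ell_\pi$.
\end{definition}

Note that $\dur_\pi(Q)=\ell_\pi(Q)$ and that $a_\pi(v)\le a_\pi(u)+\ell_\pi(u,v)$ for every arc $(u,v)$.
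Moreover, every path of duration less than $L$ is short.

\paragraph{Flow duality.}
The next lemma is the duality theorem for minimum-cost flows~\cite{FF} in the form that we need.

\begin{lemma}\label{lem:duality}
For every delay $\pi$, one can compute in polynomial time a family $\mathcal P$ of disjoint short $(s,z)$-paths and a function $x\colon\Vi\to\mathbb Q_{\ge0}$ such that
\begin{enumerate}
\item[(i)] $x(Q)\ge L-\dur_\pi(Q)$ for every $(s,z)$-path $Q$,
\item[(ii)] $x(\Vi)=\sum_{P\in\mathcal P}\bigl(L-\dur_\pi(P)\bigr)$, and
\item[(iii)] $x(P)=L-\dur_\pi(P)$ for every $P\in\mathcal P$, and $x$ is zero outside of the paths in $\mathcal P$.
\end{enumerate}
If $\pi$ is integral, then so is $x$.
\end{lemma}

\begin{proof}
Replace every inner vertex $v$ by an arc $(v^-,v^+)$ of capacity one and cost $1+\pi(v)$.
Replace every arc $(u,v)$ by an uncapacitated arc $(u^+,v^-)$ of cost $\pi(u,v)$, where $s^+:=s$ and $z^-:=z$.
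Finally, add an uncapacitated arc $(z,s)$ of cost $-L$.
Every directed cycle contains an arc of capacity one, so there is an integral minimum-cost circulation.

Decompose this circulation into cycles and discard those of non-negative cost.
The result is still optimal, and each remaining cycle uses the arc $(z,s)$.
These cycles correspond to a family $\mathcal P$ of disjoint $(s,z)$-paths of duration less than~$L$, and the optimal cost is $\sum_{P\in\mathcal P}(\dur_\pi(P)-L)$.

An optimal dual solution consists of node potentials and a price $x(v)\ge0$ for each arc $(v^-,v^+)$.
The prices sum up to the negative of the optimal cost, which is~(ii).
On every arc, the potential increases by at most the cost of the arc plus its price, if it has one.
Summing these inequalities over the cycle formed by $Q$ and $(z,s)$ gives~(i).
For integral costs, there is an integral optimal dual solution.
Lastly, by (i) and the disjointness of the paths,
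\[
\sum_{P\in\mathcal P}\bigl(L-\dur_\pi(P)\bigr)\le\sum_{P\in\mathcal P}x(P)\le x(\Vi).
\]
By (ii), both inequalities are equalities, which gives~(iii).
\end{proof}

Consequently, prices can be turned into separators without loss.

\begin{lemma}\label{lem:round}
Let $x\colon\Vi\to\mathbb Q_{\ge0}$ satisfy $x(Q)\ge L-|Q|$ for every $(s,z)$-path~$Q$.
Then one can compute an $L$-separator of size at most $x(\Vi)$ in polynomial time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:duality} with $\pi=0$ to obtain a family $\mathcal P$ and an integral function~$y$.
Every short path $Q$ has $y(Q)\ge L-|Q|\ge1$, so the support $S$ of $y$ is an $L$-separator.
Furthermore,
\[
|S|\le y(\Vi)=\sum_{P\in\mathcal P}(L-|P|)\le\sum_{P\in\mathcal P}x(P)\le x(\Vi).\qedhere
\]
\end{proof}

The factor $L/2$ is already visible here.
The separator $S$ lies on the paths of $\mathcal P$, so its size is at most $\sum_{P\in\mathcal P}|P|$ and also at most $\sum_{P\in\mathcal P}(L-|P|)$.
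Adding up gives $2\kappa\le L\nu$.
Intuitively, each deleted vertex accounts for two time steps on its path: one for passing it and one for its delay.
The following sections look for a third time step.

\section{Pairwise Intersecting Short Paths}\label{sec:one}

In this section, we determine the largest value of $\kappa$ among the instances with $\nu=1$.

\begin{theorem}\label{thm:one}
If $\nu=1$, then $\kappa\le\lfloor(L+1)/3\rfloor$.
\end{theorem}

The idea is to raise the minimum duration of an $(s,z)$-path step by step until it reaches~$L$.
In each step we delay a single vertex or arc that lies on all fastest paths, and we prefer arcs.
A delayed arc accounts for three time steps, because it has two endpoints.
The preference for arcs ensures that a delayed vertex also gets a third time step.

Let $P=(s=v_0,v_1,\dots,v_d,v_{d+1}=z)$ be a shortest $(s,z)$-path, and let $e_i:=(v_i,v_{i+1})$.
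Since $\nu=1$, we have $1\le d\le L-1$.
We construct integral delays $\pi_d,\pi_{d+1},\dots,\pi_L$, starting with $\pi_d=0$.
An $(s,z)$-path is \emph{$h$-tight} if its duration under $\pi_h$ is exactly~$h$.
We maintain the following invariant, which clearly holds for $h=d$:
\begin{equation}
\text{$P$ is $h$-tight, and every $(s,z)$-path has duration at least $h$ under $\pi_h$.}\tag{$I_h$}
\end{equation}
An inner vertex or an arc is an \emph{$h$-bottleneck} if it lies on every $h$-tight path.
In particular, all $h$-bottlenecks lie on~$P$.

\begin{lemma}\label{lem:bottleneck}
Let $d\le h\le L-1$ and assume $(I_h)$.
\begin{enumerate}
\item[(i)] Some inner vertex is an $h$-bottleneck.
\item[(ii)] Let $1\le i<d$. If $v_i$ and $v_{i+1}$ are $h$-bottlenecks and $\pi_h(e_i)=0$, then $e_i$ is an $h$-bottleneck.
\item[(iii)] Let $\pi_{h+1}$ arise from $\pi_h$ by adding one to the delay of an $h$-bottleneck.
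Then $(I_{h+1})$ holds, and every $(h+1)$-bottleneck is an $h$-bottleneck.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a:=a_{\pi_h}$ and $\ell:=\ell_{\pi_h}$.
Let $T$ be the subgraph formed by the arcs $(u,v)$ with $a(v)=a(u)+\ell(u,v)$.
Since $a(z)=h$, the $(s,z)$-paths of $T$ are exactly the $h$-tight paths.

\smallskip\noindent(i):
All $h$-tight paths are short because $h<L$.
Hence, $T$ does not contain two disjoint $(s,z)$-paths.
By Menger's theorem, one inner vertex meets all $(s,z)$-paths of~$T$.

\smallskip\noindent(ii):
As $P$ is $h$-tight and $\pi_h(e_i)=0$, we have $a(v_{i+1})=a(v_i)+1+\pi_h(v_i)$.
Let $Q$ be an $h$-tight path.
It contains $v_i$ and $v_{i+1}$, and it visits $v_i$ first because $a$ does not decrease along~$Q$.
The arc of $Q$ leaving $v_i$ has traversal time at least $1+\pi_h(v_i)$, and every later arc has traversal time at least one.
Thus, $Q$ reaches $v_{i+1}$ from $v_i$ with a single arc, which is~$e_i$.

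\smallskip\noindent(iii):
Every $h$-tight path, including $P$, now has duration $h+1$.
By integrality, every other path already had duration at least $h+1$.
This gives $(I_{h+1})$.
It also shows that every $h$-tight path is $(h+1)$-tight, which implies the second statement.
\end{proof}

For $h=d,\dots,L-1$, we obtain $\pi_{h+1}$ from $\pi_h$ as follows.
\begin{quote}
\textbf{Round $h$.}
Select the smallest index $i\ge1$ such that $v_i$ is an $h$-bottleneck.
If $i<d$ and $e_i$ is an $h$-bottleneck, then add one to the delay of~$e_i$.
Otherwise, add one to the delay of~$v_i$.
\end{quote}
By Lemma~\ref{lem:bottleneck}, every round is well defined and the final delay $\pi:=\pi_L$ satisfies $(I_L)$.
Note that $\pi$ is zero outside of $P$ and that $\pi(e_0)=\pi(e_d)=0$.

\begin{lemma}\label{lem:gap}
Let $1\le i<d$.
If $\pi(v_i)>0$ and $\pi(e_i)=0$, then $\pi(v_{i+1})=\pi(e_{i+1})=0$.
\end{lemma}

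\begin{proof}
It suffices to show that the index $i+1$ is never selected.
Let $h$ be a round that delays~$v_i$.
By Lemma~\ref{lem:bottleneck}(iii), $v_i$ is a bottleneck in round $h$ and in all earlier rounds, so these rounds select an index that is at most~$i$.

In round $h$, the arc $e_i$ is not a bottleneck and has delay zero.
By Lemma~\ref{lem:bottleneck}(ii), $v_{i+1}$ is not an $h$-bottleneck.
By Lemma~\ref{lem:bottleneck}(iii), it is not a bottleneck in any later round.
\end{proof}

We are now ready to prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Start with $S=\emptyset$ and consider $i=1,\dots,d$ in this order.
Add $v_i$ to $S$ in the following two cases.
\begin{description}
\item[Type 1:] $\pi(v_i)>0$.
\item[Type 2:] $\pi(v_i)=0$, $\pi(e_{i-1})>0$, and $v_{i-1}\notin S$.
\end{description}
Then $S$ contains every delayed vertex and an endpoint of every delayed arc.
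Hence, every $(s,z)$-path $Q$ in $G-S$ satisfies $|Q|=\dur_\pi(Q)\ge L$, and $S$ is an $L$-separator.

To bound $|S|$, create one \emph{vertex token} for each of $v_1,\dots,v_{d+1}$ and one \emph{delay token} for each unit of delay on~$P$.
There are $\dur_\pi(P)+1=L+1$ tokens in total.
Every vertex of $S$ claims three tokens.
\begin{itemize}
\item A vertex $v_i$ of Type~1 claims its own vertex token and one of its own delay tokens.
In addition, it claims a delay token of $e_i$ if $\pi(e_i)>0$, and the vertex token of $v_{i+1}$ otherwise.
\item A vertex $v_i$ of Type~2 claims the vertex tokens of $v_{i-1}$ and $v_i$, and a delay token of~$e_{i-1}$.
Here $i\ge2$, since $\pi(e_0)=0$.
\end{itemize}

We check that no token is claimed twice.
A delay token of a vertex can only be claimed by that vertex.
A delay token of $e_j$ can only be claimed by $v_j$ or by a vertex $v_{j+1}$ of Type~2, and the latter requires $v_j\notin S$.
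The vertex token of $v_{d+1}$ can only be claimed by~$v_d$.

For $j\le d$, the vertex token of $v_j$ can be claimed by $v_j$ itself, by a vertex $v_{j+1}$ of Type~2, or by a vertex $v_{j-1}$ of Type~1 with $\pi(e_{j-1})=0$.
The first two cases exclude each other as before.
In the third case, Lemma~\ref{lem:gap} gives $\pi(v_j)=\pi(e_j)=0$.
Together with $\pi(e_{j-1})=0$, this means that $v_j\notin S$ and that $v_{j+1}$ is not of Type~2.
Altogether, $3|S|\le L+1$.
\end{proof}

The matching lower bound is not new (see Section~\ref{sec:intro}).
We include a proof to keep the paper self-contained.

\begin{proposition}\label{prop:lower}
For every $L\ge2$ there is an undirected graph with $\nu=1$ and $\kappa\ge\lfloor(L+1)/3\rfloor$.
\end{proposition}

\begin{proof}
Write $L=3k-1+r$ with $r\in\{0,1,2\}$, so that $k=\lfloor(L+1)/3\rfloor$.
Take \emph{spine vertices} $s=v_0,v_1,\dots,v_{2k}=z$.
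For $0\le i<j\le 2k$, let $c_{ij}:=2(j-i-1)+r$ if $i=0$, and $c_{ij}:=2(j-i-1)$ otherwise.
If $c_{ij}=0$, then join $v_i$ and $v_j$ by an edge.
Otherwise, join them by $k$ paths, each having $c_{ij}$ new inner vertices.
We call these edges and paths \emph{links}.

Let $Q$ be an $(s,z)$-path that misses $m$ spine vertices.
For each missed vertex $v_p$, the path uses a link between some $v_i$ and $v_j$ with $i<p<j$.
A link has two inner vertices for each spine vertex that it jumps over, and the first link of $Q$ has $r$ further ones.
Hence,
\[
|Q|\ge(2k-1-m)+2m+r=2k-1+m+r,
\]
with equality if $Q$ visits its spine vertices in increasing order.
If $Q$ is short, then $m\le k-1$, so $Q$ contains at least $k$ of the $2k-1$ inner spine vertices.
Thus, every two short paths intersect.

Now delete at most $k-1$ inner vertices.
Every two remaining spine vertices are still joined by a link.
Visiting all of them in increasing order gives a path with at most $3k-2+r=L-1$ inner vertices.
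Hence, $\kappa\ge k$ and $\nu=1$.
\end{proof}

The proof also applies if all links are directed from the smaller to the larger index.
Together with Theorem~\ref{thm:one}, we obtain the following.

\begin{corollary}
For every $L\ge2$, the maximum of $\kappa$ over all instances with $\nu=1$ is exactly $\lfloor(L+1)/3\rfloor$, both for undirected and for directed graphs.
\end{corollary}

\section{Arbitrarily Many Disjoint Short Paths}\label{sec:general}

We now drop the assumption $\nu=1$.
Then a step of the above procedure has to delay up to $\nu$ vertices at once, and the token argument no longer applies.
Instead, we compare the optimal solutions of two flow problems.

\begin{theorem}\label{thm:general}
One can compute in polynomial time a family of $k$ disjoint short $(s,z)$-paths, for some $k\ge0$, together with an $L$-separator of size at most $\frac{5L+2}{11}\cdot k$.
In particular, $\kappa\le\frac{5L+2}{11}\cdot\nu$.
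\end{theorem}

The plan is as follows.
The separator from Lemma~\ref{lem:round} has size close to $L\nu/2$ only if almost all vertices on the computed paths have price one.
We put a delay of $1/3$ on the arcs between such vertices.
Afterwards, every $(s,z)$-path has duration at least about $2L/3$, so the prices of the new flow problem sum up to at most about $L\nu/3$.
The old paths use up nearly all of this amount, and hence the new prices are concentrated on them.
This allows us to delete only every other vertex of the old paths and to finish cheaply with Lemma~\ref{lem:round}.

\paragraph{The first flow problem.}
We may assume that $z$ is reachable from~$s$.
Apply Lemma~\ref{lem:duality} with $\pi=0$ to obtain a family $\mathcal P$ and an integral function~$y$.
Let $U$ be the set of inner vertices of the paths in~$\mathcal P$.
We partition $U$ into
\[
U_0:=\{v\in U\mid y(v)=0\},\quad U_1:=\{v\in U\mid y(v)=1\},\quad U_2:=\{v\in U\mid y(v)\ge2\}.
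\]
Let $n_i:=|U_i|$ and $\sigma:=\sum_{v\in U_2}(1+y(v))$, and note that $\sigma\ge3n_2$.
By Lemma~\ref{lem:duality}(iii), $y$ is zero outside of $U$, and $|P|+y(P)=L$ for every $P\in\mathcal P$.
Summing over $\mathcal P$ gives
\begin{equation}\label{eq:span}
n_0+2n_1+\sigma=|\mathcal P|\cdot L .
\end{equation}
As in the proof of Lemma~\ref{lem:round}, the set $U_1\cup U_2$ is an $L$-separator.

Next, regard $y$ as a delay that is zero on all arcs, and let $a:=a_y$ denote the arrival times.
They are integers, and $a(z)\ge L$ by Lemma~\ref{lem:duality}(i).
Every arc $(u,v)$ with $u\in U_1$ satisfies $a(v)\le a(u)+2$.

\begin{definition}
An arc $(u,v)$ is \emph{fast} if $u\in U_1$, $v\in U_1\cup U_2$, and $a(v)=a(u)+2$.
\end{definition}

\paragraph{The second flow problem.}
Define a delay $\pi$ by
\[
\pi(e):=\tfrac13\ \text{ for every fast arc }e,\qquad
\pi(v):=\tfrac13\bigl(2y(v)-1\bigr)\ \text{ for every }v\in U_2,
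\]
and $\pi:=0$ everywhere else.
The next lemma shows that no path is very fast under $\pi$, whereas the paths in $\mathcal P$ are not slowed down too much.

\begin{lemma}\label{lem:speed}
\mbox{}
\begin{enumerate}
\item[(i)] Every $(s,z)$-path $Q$ satisfies $3\bigl(L-\dur_\pi(Q)\bigr)\le L+1$.
\item[(ii)] We have $\sum_{P\in\mathcal P}3\bigl(L-\dur_\pi(P)\bigr)\ge2n_1+\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be an $(s,z)$-path.
Let $q_1$ and $q_2$ be the numbers of its vertices in $U_1$ and in $U_2$, respectively.
Let $q_0:=|Q|-q_1-q_2$, and let $Y$ be the sum of $y$ over the vertices of $Q$ in~$U_2$.
Let $f$ be the number of fast arcs of~$Q$.
Let $g$ be the number of arcs of $Q$ that lead from $U_1$ to $U_1\cup U_2$ and are not fast.
By the definition of~$\pi$,
\begin{equation}\label{eq:dur}
3\bigl(L-\dur_\pi(Q)\bigr)=3L-3|Q|-f-2Y+q_2 .
\end{equation}

\smallskip\noindent(i):
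Along each arc $(u,v)$ of $Q$, the arrival time increases by at most $\ell_y(u,v)$.
Along each of the $g$ non-fast arcs counted above, it increases by at most $\ell_y(u,v)-1$, by integrality.
Therefore,
\[
L\le a(z)\le|Q|+q_1+Y-g .
\]
We use this to bound $2L$ in \eqref{eq:dur} and obtain
\[
3\bigl(L-\dur_\pi(Q)\bigr)\le L-|Q|+2q_1+q_2-f-2g=L+q_1-q_0-f-2g .
\]
Each vertex of $Q$ in $U_1$ is followed on $Q$ by $z$, by one of the $q_0$ inner vertices outside of $U_1\cup U_2$, or by a vertex of $U_1\cup U_2$.
Hence, $q_1\le1+q_0+f+g$, and (i) follows.

\smallskip\noindent(ii):
Let $Q\in\mathcal P$.
Then $L-|Q|=y(Q)=q_1+Y$.
Every fast arc starts in $U_1$, so $f\le q_1$.
Now \eqref{eq:dur} gives
\[
3\bigl(L-\dur_\pi(Q)\bigr)=3q_1+Y+q_2-f\ge2q_1+(Y+q_2).
\]
Summing over all paths in $\mathcal P$ yields~(ii).
\end{proof}

Apply Lemma~\ref{lem:duality} with the delay $\pi$ to obtain a family $\mathcal P'$ and a function~$x$.
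Both $\mathcal P$ and $\mathcal P'$ consist of disjoint short paths.
We output the larger of the two families and denote its size by~$k$.
Lemma~\ref{lem:duality}(ii) and Lemma~\ref{lem:speed}(i) give the first of the two inequalities
\begin{equation}\label{eq:prices}
3x(\Vi)\le k(L+1)\qquad\text{and}\qquad 3x(U)\ge2n_1+\sigma .
\end{equation}
The second one follows by summing Lemma~\ref{lem:duality}(i) over the disjoint paths in $\mathcal P$ and applying Lemma~\ref{lem:speed}(ii).

\paragraph{Two further separators.}
The arrival times tell us what ``every other vertex'' means.

\begin{lemma}\label{lem:two}
One can compute in polynomial time two $L$-separators $S_0$ and $S_1$ with
\[
|S_0|+|S_1|\le n_0+n_1+2n_2+2x(\Vi)-x(U).
\]
\end{lemma}

\begin{proof}
For $c\in\{0,1\}$, let $B_c:=\{v\in U_1\mid\lfloor a(v)/2\rfloor\equiv c\pmod 2\}$.
We set
\[
R_0:=U_0\cup B_0\cup U_2\qquad\text{and}\qquad R_1:=B_1\cup U_2 .
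\]
The arrival times of the two endpoints of a fast arc differ by exactly two.
Thus, a fast arc either ends in $U_2$ or has one endpoint in $B_0$ and the other in~$B_1$.
It follows that each $R_c$ contains an endpoint of every fast arc.
It also contains every vertex on which $\pi$ is positive.

Hence, every $(s,z)$-path $Q$ in $G-R_c$ has $\pi(Q)=0$, and Lemma~\ref{lem:duality}(i) gives $x(Q)\ge L-|Q|$.
By Lemma~\ref{lem:round}, we find an $L$-separator of $G-R_c$ of size at most $x(\Vi\setminus R_c)$.
Let $S_c$ be its union with~$R_c$.
Then $S_c$ is an $L$-separator of $G$, and
\[
|S_c|\le|R_c|+x(\Vi)-x(R_c).
\]
It remains to note that $|R_0|+|R_1|=n_0+n_1+2n_2$, and that $x(R_0)+x(R_1)\ge x(U)$ because $R_0\cup R_1=U$.
\end{proof}

One of our three separators is small enough.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We output a smallest one among the $L$-separators $U_1\cup U_2$, $S_0$, and $S_1$.
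Let $m$ be its size.
By Lemma~\ref{lem:two} and \eqref{eq:prices},
\[
6m\le3\bigl(|S_0|+|S_1|\bigr)\le3n_0+n_1+6n_2-\sigma+2k(L+1).
\]
By \eqref{eq:span}, we have $n_0\le kL-2n_1-\sigma$.
Using this and $\sigma\ge3n_2$, we get
\[
6m\le(5L+2)k-5n_1+6n_2-4\sigma\le(5L+2)k-5n_1-6n_2 .
\]
Since $m\le n_1+n_2$, the right-hand side is at most $(5L+2)k-5m$.
Thus, $11m\le(5L+2)k$.
The algorithm consists of four minimum-cost flow computations and one shortest-path computation, so it runs in polynomial time.
\end{proof}

The factor $(5L+2)/11$ is smaller than $\lfloor L/2\rfloor$ for all even $L\ge6$ and all odd $L\ge17$.
Combining Theorem~\ref{thm:general} with Proposition~\ref{prop:lower} gives the following.

\begin{corollary}
For every $L\ge2$, we have $\lfloor(L+1)/3\rfloor\le\rho(L)\le(5L+2)/11$.
\end{corollary}

\section{Edge-Disjoint Short Paths}\label{sec:edge}

In this section, we allow parallel edges and adjacent terminals.
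Let $\nu'$ be the maximum number of edge-disjoint short $(s,z)$-paths, and let $\kappa'$ be the minimum number of edges meeting all short $(s,z)$-paths.
The standard passage to the line graph transfers our results.

\begin{corollary}\label{cor:edge}
Every directed or undirected multigraph satisfies $\kappa'\le\frac{5L+7}{11}\cdot\nu'$.
Moreover, the maximum of $\kappa'$ over all instances with $\nu'=1$ is exactly $\lfloor(L+2)/3\rfloor$.
\end{corollary}

\begin{proof}
Let $H$ have one vertex for each edge of $G$, and two further vertices $s'$ and~$z'$.
If $G$ is undirected, join two edges if they share an endpoint, join $s'$ to the edges at $s$, and join $z'$ to the edges at~$z$.
If $G$ is directed, add an arc from $e$ to $e'$ if the head of $e$ is the tail of $e'$, arcs from $s'$ to the arcs leaving $s$, and arcs from the arcs entering $z$ to~$z'$.

The edges of an $(s,z)$-path in $G$ are the inner vertices of an $(s',z')$-path in~$H$.
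Conversely, the inner vertices of an $(s',z')$-path in $H$ contain the edge set of an $(s,z)$-path in~$G$.
Hence, $\kappa'$ and $\nu'$ equal the values $\kappa$ and $\nu$ of $H$ for the length bound $L+1$.
Both upper bounds now follow from Theorems~\ref{thm:one} and~\ref{thm:general}.

For tightness, write $L=3k-2+r$ with $r\in\{0,1,2\}$, so that $k=\lfloor(L+2)/3\rfloor$.
Take a path of $2k-1$ \emph{spine edges} ending in~$z$, and add $k$ paths of length two in parallel to each spine edge.
If $r=0$, then $s$ is the first vertex of the spine.
Otherwise, $s$ is a new vertex joined to the first vertex of the spine by $k$ parallel paths of length~$r$.
In the directed case, all edges point towards~$z$.

A path that misses $m$ spine edges has length $2k-1+m+r$, so it is short if and only if $m\le k-1$.
Thus, every two short paths share a spine edge.
After deleting at most $k-1$ edges, each bundle of $k$ parallel paths still has an intact member, so a short path remains.
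\end{proof}

\section{Conclusion}\label{sec:conclusion}

We studied the ratio between $L$-separators and families of disjoint short paths.
For pairwise intersecting short paths, we determined the worst case exactly.
In general, we lowered the leading constant in the bound of Lov\'asz, Neumann-Lara, and Plummer from $1/2$ to $5/11$.
Both proofs exploit that one deleted vertex can pay for delays on the arcs on both of its sides.

The exact value of $\rho(L)$ remains open.
We conjecture that $\kappa\le\frac{L+1}{3}\cdot\nu$ holds for all instances.
The obstacle to extending Section~\ref{sec:one} is Lemma~\ref{lem:bottleneck}(ii).
For $\nu\ge2$, two consecutive vertices can both belong to minimum separators of the tight paths although the arc between them can be bypassed via another path.
Natural next steps are the case $\nu=2$ and the case $L=6$, for which our bounds give $2\le\rho(6)\le32/11$.

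\end{document}
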